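# Sharp comparison theorems for the intrinsic homotopy of simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandis proved that the intrinsic homotopy groups of a simplicial complex $X$, defined by nets on arbitrarily large grids, are those of its geometric realisation. We prove that the comparison is exact *on each single grid*. Give the realisation its cubical $l_\infty$-metric. Then the complex of nets on a grid, with prescribed boundary, is homotopy equivalent to the space of 1-Lipschitz maps on the real box with the same sides and the corresponding boundary values. No constant is lost, and $X$ is arbitrary. In particular, the least Lipschitz constant in a homotopy class is attained, and is an integer: the least side of a net in that class.

We also find how long one can control only the *edges* of a net. For CAT(1) spaces, which include all finite polyhedra with a suitable metric, grids with edges at most $\varepsilon$ compute $\pi_n$ whenever $(n+1)\sin^2(\varepsilon/2)<1$. This range is optimal for every $\varepsilon<\pi/2$.

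**Mathematics Subject Classifications (2020).** 55U10, 55Q05, 55P35, 53C23, 54E35, 68U10.

**Key words:** Simplicial complex, homotopy groups, Lipschitz map, iterated loop space, quantitative topology, discrete homotopy theory, CAT(1) space.

## Introduction

An *n-dimensional net* in a simplicial complex $X$ labels the points of $\mathbf Z^n$ with points of $X$, so that the labels of each elementary cube form a *linked part* (a simplex). Grandis [Gr] built an intrinsic homotopy theory on such nets. His main result, theorem 6.6, identifies the resulting groups $\pi_n(X)$ with the homotopy groups of the geometric realisation $\mathcal RX$.

That theorem allows unlimited subdivision, and imposes a condition on whole cubes. Two questions remain. What does a grid *of given size* see? And how much of an elementary cube must be controlled?

The first question has an exact answer. We use a *cubical realisation* $\mathcal CX$, homotopy equivalent to $\mathcal RX$, with an $l_\infty$-metric in which edges have length 1 (1.2). Our main result (thm. 2.4) is the following.

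*Let $X$ be any simplicial complex, let $k_1,\dots,k_n$ be positive integers, and let $k_i\le \ell_i<k_i+1$. The complex of nets on the grid of sides $k_i$, with prescribed boundary, is homotopy equivalent to the space of 1-Lipschitz maps $\prod_i[0,\ell_i]\to\mathcal CX$ with the corresponding boundary values.*

Grandis's theorem is recovered by taking components and letting the sides tend to infinity (3.1). Before the limit, the Lipschitz filtration of the $n$-fold loop space of $\mathcal CX$ changes homotopy type only at integers, and its stages are the complexes of nets (3.2). If $X$ is finite, each stage has the homotopy type of an explicit finite cell complex (3.3). The least number of steps in a homotopy between nets is also determined exactly (3.4).

The second question concerns metric spaces, the main application of [Gr]. There, the group $\pi_n^\varepsilon(M)$ is defined by nets whose elementary cubes have diameter at most $\varepsilon$. Bounding only the edges gives the discrete homotopy group $A_n^\varepsilon(M)$ of [BKLW, BCW]. We prove (thm. 4.5) that, for a CAT(1) space $M$ and $\varepsilon<\pi/2$,

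$$\pi_n(M)\cong\pi_n^\varepsilon(M)\cong A_n^\varepsilon(M)\qquad\text{if}\quad (n+1)\sin^2(\varepsilon/2)<1 .$$

For every other $n$, the unit sphere $\mathbf S^n$ is a counterexample (thm. 4.6). Take for instance $\varepsilon=1/10$. Bounding the diameter of a cube by the triangle inequality keeps it below $\pi/2$ only for $n\le14$. The comparison actually holds up to $n=399$, while $A^\varepsilon_{400}(\mathbf S^{400})=0$.

Let us relate this to earlier work. The passage from groups to spaces is known *in the limit*. Blumberg and Mandell [BM] recover mapping spaces as unions of contiguity complexes over finer and finer subdivisions, and Lupton and Scott [LS] prove that a simplicial loop complex realises the loop space. At a finite scale, the comparison between Lipschitz and simplicial maps belongs to Gromov's programme [Gm]. The quantitative approximation theorem of [CDMW, prop. 2.1] loses a multiplicative constant, which depends on the complexes. Block, Manin and Weinberger [BMW] prove that, for a finite locally CAT($\kappa$) target, the homology of the $\Lambda$-Lipschitz maps has finitely generated image in that of the $(\Lambda+\epsilon)$-Lipschitz maps. They point out that a single stage need not be of finite type, and that critical values need not be discrete. Their sources are more general than ours. For boxes and the cubical metric, our theorem removes all loss and gives both properties.

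For grids with short edges, the case $n=1$ is treated in [BCW, Vi]. Carranza and Kapulkin [CK] realise all homotopy $n$-types by graphs, with cells subdivided at a scale linear in $n$. Here the scale is of order $\sqrt n$, with the optimal constant, though on different graphs (4.7). The first isomorphism displayed above is of the type proved by Hausmann [Ha], and we claim no novelty for it.

Several tools are borrowed. The cubical subdivision is classical [BP], and its $l_\infty$-metric is studied by Melikhov [Me]. Weighted nets (2.2) form a complex of the kind used in [BK]. Our Lipschitz envelopes are those of McShane [Mc], and the rounding deformations are in the spirit of the grid retracts of [Gr, 3.7]. The gain from $n$ to $\sqrt n$ is the phenomenon behind Enflo's inequality for cubes [En].

The main theorem does not extend literally to sources without boundary (3.5). One problem is left open: whether a given *finite* complex admits a single resolution at which edges suffice in all dimensions (4.7).

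*Notation.* We write $\|p\|$ for the $l_\infty$-norm of $\mathbf R^n$, $\|p\|_2$ for the euclidean norm, and $t^+=\max(t,0)$. A *weak contraction* is a 1-Lipschitz map. Spaces of maps have the uniform metric. Formula (2) of subsection 1.2 is cited as 1.2.2.

## 1. The cubical realisation

We recall the definition of the intrinsic homotopy groups, and introduce the metric space with which nets will be compared.

**1.1. Nets.** A simplicial complex is a set $X$ with a family of finite subsets, its *linked parts*, which is closed under taking subsets and contains the empty set and the singletons. An *elementary cube* of $\mathbf Z^n$ is a product of $n$ pairs of consecutive integers. A *net* is a mapping $a:\mathbf Z^n\to X$ which takes every elementary cube to a linked part.

Nets form a simplicial complex: a finite set $\Phi$ of nets is linked if $\bigcup_{a\in\Phi}a(\zeta)$ is linked for every elementary cube $\zeta$. If $X$ has a base point $*$, the nets equal to $*$ outside a finite set form the complex $\Omega^nX$. Its set of components is $\pi_n(X)$, a group under juxtaposition for $n\ge1$ [Gr, 6.2].

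**1.2. The realisation.** Let $\mathcal CX$ be the set of functions $\varphi:X\to[0,1]$ whose support $\operatorname{supp}\varphi=\{x\mid\varphi(x)>0\}$ is linked and whose *maximum* is 1. We call $\varphi(x)$ the *weight* of $x$, and identify a point of $X$ with its characteristic function. The metric is

$$d(\varphi,\psi)=\tfrac12\sup_x|\varphi(x)-\psi(x)| .$$

An edge of $X$ is thus realised by the path $(1,0),(1,1),(0,1)$, of length 1.

Let $B\subset\mathbf R^n$ be convex. A mapping $F:B\to\mathcal CX$ is a weak contraction if and only if all the weights $p\mapsto F(p)(x)$ are 2-Lipschitz. In that case:

(1) if $F(q)(x)>2\|p-q\|$, then $x\in\operatorname{supp}F(p)$;

(2) if $F(y)$ is the point $x\in X$ and $\|p-y\|\le 1/2$, then $F(p)(x)=1$.

The first fact is immediate. For the second, if $\|p-y\|<1/2$ then every point other than $x$ has weight less than 1 in $F(p)$, so $x$ has weight 1. The remaining case follows by continuity.

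**1.3. Contiguity.** Say that $\varphi,\psi\in\mathcal CX$ are *contiguous* if the union of their supports is linked. They are then joined in $\mathcal CX$ by the path

$$h_t(\varphi,\psi)=\max\big(\min(\varphi,\,2-2t),\ \min(\psi,\,2t)\big),\qquad 0\le t\le1 .$$

This is jointly continuous, $h_t(\varphi,\varphi)=\varphi$, and

$$d\big(h_t(\varphi,\psi),h_t(\varphi',\psi')\big)\le\max\big(d(\varphi,\varphi'),d(\psi,\psi')\big).$$

Therefore two pointwise contiguous maps into $\mathcal CX$ are homotopic, relative to the set where they agree. If both are weak contractions, so is each stage of the homotopy.

**1.4. The classical realisation.** The space $\mathcal RX$ consists of the non-negative functions with linked support and *sum* 1, with the weak topology. Dividing by the maximum gives a continuous bijection $\mathcal RX\to\mathcal CX$ which preserves supports. It is a homeomorphism if $X$ is finite.

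In general it is a homotopy equivalence. An inverse sends $\varphi$ to $(2\varphi-1)^+$, divided by its sum. This is continuous, because near $\varphi$ it takes values in the finite simplex spanned by $\operatorname{supp}\varphi$. Both composites can only shrink supports, so they are homotopic to the identity: linearly on $\mathcal RX$, and by 1.3 on $\mathcal CX$.

## 2. The exact comparison

Throughout this section $X$ is an arbitrary simplicial complex. We fix $n\ge1$, integers $k_i\ge1$ and real numbers $\ell_i$ with $k_i\le\ell_i<k_i+1$, for $i=1,\dots,n$.

**2.1. Grids and frames.** The *grid* and the *box* are

$$Z=\prod_i\{0,\dots,k_i\},\qquad B=\prod_i[0,\ell_i].$$

The elementary cubes of $Z$ are the sets $\zeta_j=\prod_i\{j_i-1,j_i\}$, for $1\le j_i\le k_i$. The boundary $\partial Z$ is the union of the $2n$ faces $z_i=0$ and $z_i=k_i$.

A *frame* is a mapping $b:\partial Z\to X$ which takes the intersection of each $\zeta_j$ with each face to a linked part. We write $N(b)$ for the simplicial complex of nets $Z\to X$ which extend $b$, with the structure of 1.1. It may be empty.

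A point $q\in B$ is *rounded* to $[q]\in Z$, where $[q]_i=\min(k_i,\lfloor q_i+1/2\rfloor)$. We shall use:

(1) for every $p\in B$ there is an index $j$ such that $[q]\in\zeta_j$ whenever $q\in B$ and $\|q-p\|<1/2$. If $p\in\partial B$, all these points $[q]$ also lie in one face of $Z$.

Indeed, choose $j_i$ with $j_i-1\le p_i\le j_i$ if $p_i\le k_i$, and $j_i=k_i$ otherwise. If $p_i=0$ then $[q]_i=0$, and if $p_i=\ell_i$ then $[q]_i=k_i$.

**2.2. Weighted nets.** Let $W(b)$ be the space of families $\varphi=(\varphi_z)_{z\in Z}$ in $\mathcal CX$ such that $\varphi_z=b(z)$ on $\partial Z$ and $\bigcup_{z\in\zeta_j}\operatorname{supp}\varphi_z$ is linked for every $j$. There are weak contractions

$$\mu:\mathcal CN(b)\to W(b),\qquad \mu(\omega)_z(x)=\max\{\omega(a)\mid a(z)=x\},$$

$$\nu:W(b)\to\mathcal CN(b),\qquad \nu(\varphi)(a)=\min_{z}\varphi_z(a(z)),$$

where an empty maximum is 0. To see that $\nu$ is well defined, note that every selection $a(z)\in\operatorname{supp}\varphi_z$ is a net in $N(b)$. These selections form a finite linked set, which is the support of $\nu(\varphi)$, and some selection has all its weights equal to 1.

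Choosing $a(z)=x$, and points of weight 1 at the other places, we see that $\mu\nu=\mathrm{id}$. The support of $\nu\mu(\omega)$ contains that of $\omega$, so $\nu\mu\simeq\mathrm{id}$ by 1.3. Hence *$\mu$ is a homotopy equivalence*.

**2.3. Interpolation.** For $\varphi\in W(b)$ and $p\in B$, put

$$\hat\varphi(p)(x)=\sup_{q\in B}\big(\varphi_{[q]}(x)-2\|p-q\|\big)^+. \tag{1}$$

Only the points $q$ with $\|p-q\|<1/2$ contribute, so the support is linked by 2.1.1. Taking $q=p$ shows that the maximum is 1. Each weight is 2-Lipschitz in $p$. Thus $\hat\varphi:B\to\mathcal CX$ is a weak contraction, which depends continuously on $\varphi$.

For $p\in\partial B$, formula (1) only involves the values of $b$ on one face of an elementary cube. It therefore defines a mapping $\hat b:\partial B\to\mathcal CX$, even if $W(b)$ is empty. We set

$$L(b)=\{F:B\to\mathcal CX\mid F\text{ is a weak contraction and }F=\hat b\text{ on }\partial B\}.$$

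Call $y\in B$ *central for* $z\in Z$ if $y_i=z_i$ when $z_i<k_i$, and $y_i\ge k_i$ when $z_i=k_i$. Then all $q\in B$ with $\|q-y\|<1/2$ round to $z$. Hence, for such a point,

$$\hat\varphi(y)=\varphi_z,\qquad\text{and}\qquad \hat b(y)=b(z)\ \text{ if }y\in\partial B. \tag{2}$$

**2.4. Theorem: The exact comparison.** For every simplicial complex $X$ and every frame $b$, the map

$$\mathcal CN(b)\to L(b),\qquad \omega\mapsto\widehat{\mu(\omega)},$$

is a homotopy equivalence. In particular, $b$ extends to a net on $Z$ if and only if $\hat b$ extends to a weak contraction on $B$.

**Proof.** By 2.2, it suffices to prove that interpolation $W(b)\to L(b)$ is a homotopy equivalence.

(a) *Sampling.* Put $\lambda_i=\ell_i/(k_i+1)$ and $\lambda=\max_i\lambda_i$, so that $\lambda<1$. For $z\in Z$ and for an elementary cube $\zeta_j$, define points of $B$ by

$$s(z)_i=\lambda_i(z_i+\tfrac12),\qquad c(j)_i=\lambda_ij_i .$$

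Let $z^*$ be the central point of $z$ obtained by replacing each coordinate $z_i=k_i$ with $\ell_i$. Then

$$\|s(z)-c(j)\|\le\lambda/2\quad(z\in\zeta_j),\qquad\qquad \|s(z)-z^*\|\le\lambda/2 . \tag{1}$$

The first inequality is clear. For the second, if $z_i=k_i$ then $s(z)_i=\ell_i-\lambda_i/2$. Otherwise, $s(z)_i-z_i=\lambda_i/2-(1-\lambda_i)z_i$ is at most $\lambda_i/2$, and at least its value at $k_i$, which is $\ell_i-k_i-\lambda_i/2\ge-\lambda_i/2$.

For $0\le t\le1$, let $g_t(w)=(w-t\lambda)^+/(1-t\lambda)$. This maps $[0,1]$ to itself and fixes 0 and 1. Given $F\in L(b)$, define

$$(\Sigma F)_z=g_1\circ F(s(z))\in\mathcal CX .$$

A point in the support of $(\Sigma F)_z$ has weight greater than $\lambda$ in $F(s(z))$. By (1) and 1.2.1,

$$\operatorname{supp}(\Sigma F)_z\subset\operatorname{supp}F(c(j))\quad(z\in\zeta_j),\qquad \operatorname{supp}(\Sigma F)_z\subset\operatorname{supp}F(z^*). \tag{2}$$

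The first inclusion shows that the supports over $\zeta_j$ are jointly linked. If $z\in\partial Z$, then $z^*\in\partial B$ and $F(z^*)=b(z)$ by 2.3.2, so the second inclusion gives $(\Sigma F)_z=b(z)$. We have obtained a continuous map $\Sigma:L(b)\to W(b)$.

For $F=\hat\varphi$, the second inclusion and 2.3.2 give $\operatorname{supp}(\Sigma\hat\varphi)_z\subset\operatorname{supp}\varphi_z$. Applying 1.3 at each $z$, we conclude that $\varphi\mapsto\Sigma\hat\varphi$ is homotopic to the identity of $W(b)$.

(b) *The deformation.* It remains to deform $F\in L(b)$ into $\widehat{\Sigma F}$, without increasing the Lipschitz constant or moving the boundary values. For $q\in B$, put $r_t(q)=(1-t)q+t\,s([q])\in B$, and define

$$G_t(p)(x)=\sup_{q\in B}\Big(g_t\big(F(r_tq)(x)\big)-2\|p-q\|\Big)^+. \tag{3}$$

Each weight is 2-Lipschitz in $p$, although $r_t$ is discontinuous in $q$. Since $F$ is a weak contraction, $G_0=F$. By definition, $G_1=\widehat{\Sigma F}$. Since $B$ is bounded and $1-t\lambda\ge1-\lambda>0$, the function $G_t$ depends continuously on $(F,t)$, uniformly in $p$ and $x$.

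We check that $G_t(p)\in\mathcal CX$. Taking $q=p$ shows that some weight equals 1. Choose $j$ for $p$ as in 2.1.1, and put $p_t=(1-t)p+t\,c(j)\in B$. If $G_t(p)(x)>0$, there is a point $q$ with $g_t(F(r_tq)(x))>2\|p-q\|$. Then $\|p-q\|<1/2$, so $[q]\in\zeta_j$, and by (1)

$$F(r_tq)(x)\;>\;t\lambda+2(1-t\lambda)\|p-q\|\;\ge\;t\lambda+2(1-t)\|p-q\|\;\ge\;2\|r_tq-p_t\| .$$

By 1.2.1, $x$ belongs to the support of $F(p_t)$. Thus the support of $G_t(p)$ is linked.

(c) *Points near the boundary.* We claim that

(4) if $q\in B$ is at distance less than $1/2$ from $\partial B$, then $b([q])$ has weight 1 in $F(r_tq)$, for all $t$.

Write $z=[q]$ and $w=r_tq$. Define $y$ by $y_i=z_i$ if $z_i<k_i$, and $y_i=\min(\ell_i,w_i+1/2)$ if $z_i=k_i$.

In the first case, both $q_i$ and $s(z)_i$ are within $1/2$ of $z_i$, and so is $w_i$. In the second, both are at least $k_i-1/2$, so $y_i\ge k_i$. Hence $y$ is central for $z$, and $\|y-w\|\le1/2$.

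By hypothesis, some $q_i$ is less than $1/2$ or greater than $\ell_i-1/2$. If $q_i<1/2$, then $y_i=0$. If $q_i>\ell_i-1/2$, then also $w_i>\ell_i-1/2$, and $y_i=\ell_i$. So $y\in\partial B$, and $F(y)=b(z)$ by 2.3.2. Now (4) follows from 1.2.2.

(d) *Restoring the boundary values.* Define

$$U(p)(x)=\inf_{y\in\partial B}\big(\hat b(y)(x)+2\|p-y\|\big),\qquad H_t=\min(G_t,U).$$

The function $U$ is 2-Lipschitz in $p$, and majorises every element of $L(b)$. As $F$ is such an element, $U=\hat b$ on $\partial B$. Moreover $H_0=F$ and $H_1=\widehat{\Sigma F}$. We verify that $H_t\in L(b)$.

Its weights are 2-Lipschitz and its supports are linked, by (b). If $p$ is at distance at least $1/2$ from $\partial B$, then $U(p)\ge1$, so $H_t(p)=G_t(p)$ has maximum 1. Otherwise, let $x=b([p])$. By (4), $G_t(p)(x)=1$. By (4) at $t=0$, $U(p)(x)\ge F(p)(x)=1$. So the maximum is again 1.

Finally, let $p\in\partial B$. By (4), each positive term $1-2\|p-q\|$ in the definition of $\hat b(p)(x)$ also occurs in the supremum (3). Hence $G_t(p)\ge\hat b(p)=U(p)$, and $H_t(p)=\hat b(p)$.

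Thus $H_t$ is a homotopy from the identity of $L(b)$ to $F\mapsto\widehat{\Sigma F}$. ∎

## 3. The size of nets and homotopies

We apply the theorem to a pointed complex $X$. For the constant frame at $*$ and the grid $\{0,\dots,k\}^n$, we write $N_k$ and $W_k$ for $N(b)$ and $W(b)$. The corresponding space $L(b)$ on $[0,\ell]^n$ is written $L_\ell$.

**3.1. Passing to the limit.** Prolong nets to $\mathbf Z^n$, and maps to $\mathbf R^n$, by the value $*$. Interpolation is then independent of $k$ and $\ell$; for a single net it reads

$$\hat a(p)(x)=\max_{a(z)=x}\ \min\big(1,\,2-2\|p-z\|\big)^+ .$$

Translating the boxes so that they exhaust $\mathbf R^n$, theorem 2.4 identifies $\pi_n(X)$ with the set of boundedly supported weak contractions $\mathbf R^n\to\mathcal CX$, modulo homotopy through such maps within a common box. We check that this set is $\pi_n(\mathcal CX)$.

Let $F_t$ be a homotopy of continuous maps, all equal to $*$ outside one box. Dilate the variable by a large factor, and take a fine partition $(t_m)$ of the time interval. The weights of $F_{t_m}(p)$ and $F_{t_{m'}}(p')$ then differ by less than 1 whenever $\|p-p'\|\le1$ and $|m-m'|\le1$.

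Choose $a_m(z)$ of weight 1 in $F_{t_m}(z)$. Both $a_m(z)$ and $a_{m+1}(z)$ lie in $\operatorname{supp}F_{t_m}(p)$ when $\|z-p\|\le1$. So the $a_m$ are nets, consecutive ones are linked, and $\hat a_m$ is pointwise contiguous to $F_{t_m}$.

For a constant homotopy, this shows that every class contains a weak contraction. If $F_0$ and $F_1$ are weak contractions, it connects them through weak contractions, since dilation and the homotopies of 1.3 preserve this property.

Thus $[a]\mapsto[\hat a]$ is a bijection $\pi_n(X)\to\pi_n(\mathcal CX)$, and it preserves juxtaposition. With 1.4, this is theorem 6.6 of [Gr]. It is the same isomorphism, because the multi-affine extension used there has the same supports as $\hat a$.

**3.2. Corollary: The Lipschitz filtration.** Let $\mathrm{Lip}_\Lambda$ be the space of $\Lambda$-Lipschitz maps $[0,1]^n\to\mathcal CX$ which send the boundary to $*$.

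(a) If $k\ge1$ is an integer and $k\le\Lambda<k+1$, then $\mathcal RN_k\simeq\mathrm{Lip}_\Lambda$, and the inclusion $\mathrm{Lip}_k\subset\mathrm{Lip}_\Lambda$ is a homotopy equivalence.

(b) Each class $\alpha\in\pi_n(\mathcal CX)$ has a representative with least Lipschitz constant. This constant is an integer. For $\alpha\ne0$, it is the least $k$ such that a net of $N_k$ represents $\alpha$.

(c) Two nets of $N_k$ are connected in $N_k$ if and only if their rescaled interpolations are homotopic through maps with Lipschitz constant at most $k$, or equivalently at most $\Lambda$, for any given $\Lambda\in[k,k+1[$.

**Proof.** Rescaling identifies $\mathrm{Lip}_\Lambda$ with $L_\Lambda$. The inclusion $L_k\subset L_\Lambda$ commutes with interpolation, so it is a homotopy equivalence by 2.4. It is homotopic to the map induced by $\mathrm{Lip}_k\subset\mathrm{Lip}_\Lambda$, through the dilations $F(kp/r)$ with $k\le r\le\Lambda$. With 1.4 this proves (a), and (c) follows on taking components.

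For (b), let $\alpha\neq0$ have a $\Lambda$-Lipschitz representative. Since $N_1$ is a point, (a) gives $\Lambda\ge2$, and shows that $\alpha$ is represented in $N_{\lfloor\Lambda\rfloor}$. Conversely, a net of $N_k$ gives a $k$-Lipschitz representative, and some net represents $\alpha$ by 3.1. The zero class has constant 0. ∎

**3.3. Corollary: Finite models.** Let $X$ be finite, of dimension $d$, with $f$ non-empty linked parts. Let $\Lambda\ge1$ and $m=(\lfloor\Lambda\rfloor-1)^n$. Then $\mathrm{Lip}_\Lambda$ has the homotopy type of a cell complex with at most $f^{\,m}$ cells, of dimension at most $dm$.

**Proof.** We have $\mathrm{Lip}_\Lambda\simeq W_k$ for $k=\lfloor\Lambda\rfloor$, and the grid has $m$ interior points. By 1.4, $W_k$ is a subspace of $(\mathcal RX)^m$. It is defined by conditions on supports which are preserved when supports shrink. It is therefore a subcomplex for the decomposition into products of simplices. ∎

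**3.4. Corollary: The length of homotopies.** Let $a,a'\in N_k$, let $h\ge1$ be an integer, and let $h\le\tau<h+1$. The following are equivalent:

(i) there are nets $a=a_0,a_1,\dots,a_h=a'$ in $N_k$, with consecutive ones linked;

(ii) there is a weak contraction $[0,k]^n\times[0,\tau]\to\mathcal CX$, equal to $\hat a$ and $\hat a'$ on the two bases and to $*$ on the other faces.

**Proof.** Apply the last assertion of 2.4 in dimension $n+1$, to the frame with bases $a,a'$ and constant lateral faces. ∎

**3.5. Sources without boundary.** One might hope for the same theorem with any grid in place of $Z$. This already fails for periodic nets.

Let $C_3$ be the boundary of a triangle. The simplicial maps $C_3\to C_3$ of degree one are the three rotations, and no two of them are linked. On the other hand, every essential loop in $\mathcal CC_3$ has length at least 3. So the weak contractions $\mathbf R/3\mathbf Z\to\mathcal CC_3$ of degree one are the positive parametrisations by arc length, and they form a circle. Thus three isolated points are compared with a connected space.

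## 4. Nets with short edges

We now weaken the condition on elementary cubes, for metric spaces, and find the exact range in which the homotopy groups are unaffected. Here $n\ge1$, $0<\varepsilon<\pi/2$, and $[p]$ denotes the nearest point of $\mathbf Z^n$, with ties broken upwards.

**4.1. Meshes.** Let $S$ be a pointed metric space. Its finite subsets of diameter at most $\varepsilon$ form a simplicial complex $t_\varepsilon S$, and $\pi_n^\varepsilon(S)=\pi_n(t_\varepsilon S)$.

A *mesh* is a mapping $a:\mathbf Z^n\to S$ with $d(a(z),a(z+e_i))\le\varepsilon$ for all $z$ and $i$. Two meshes are *adjacent* if $d(a(z),a'(z))\le\varepsilon$ for all $z$. The group $A_n^\varepsilon(S)$ consists of the meshes equal to $*$ outside a finite set, modulo the equivalence relation generated by adjacency. It is the discrete homotopy group of the graph joining points at distance at most $\varepsilon$ [BKLW, BCW]. Nets are meshes, and linked nets are adjacent, so there is a natural homomorphism

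$$\pi_n^\varepsilon(S)\to A_n^\varepsilon(S). \tag{1}$$

In both groups, *$a$ has the same class as $z\mapsto a([z/R])$, for every $R\ge1$*. To see this, treat one variable at a time, replacing $z_i$ with $[z_i/r]$ and letting $r$ grow from 1 to $R$ by small steps. Only a bounded set of values $j$ of $z_i$ matters. On it, $[j/r]=j$ while $r$ is near 1. Afterwards, for successive values $r,r'$, the numbers $j/r$, $(j+1)/r$, $j/r'$, $(j+1)/r'$ lie in an interval of length less than 1. Their roundings therefore lie in one pair of consecutive integers.

**4.2. Cones.** Let $M$ be a pointed CAT(1) space. Its *euclidean cone* $C$ consists of the points $r\xi$, with $r\ge0$ and $\xi\in M$, where all points with $r=0$ are identified with the apex. We write $|r\xi|=r$ and identify $M$ with the level $r=1$. The metric $D$ of $C$ is given by

$$D(r\xi,r'\xi')^2=(r-r')^2+rr'D(\xi,\xi')^2,\qquad D(\xi,\xi')=2\sin\big(\tfrac12\min(d(\xi,\xi'),\pi)\big). \tag{1}$$

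Put $c=2\sin(\varepsilon/2)$. On $M$, the condition $d\le\varepsilon$ is equivalent to $D\le c$.

By Berestovskii's theorem, $C$ is CAT(0) [BH, II.3.14]. In particular it has unique geodesics, its balls are convex, and so is its metric [BH, II.1.4, II.2.2]. Writing $\gamma_t(u,v)$ for the geodesic from $u$ to $v$, the last property says that

$$D(\gamma_t(u,v),\gamma_t(u',v'))\le(1-t)D(u,u')+tD(v,v'). \tag{2}$$

If $d(\xi,\xi')<\pi$, the geodesic from $r\xi$ to $r'\xi'$ lies in the flat sector over the geodesic from $\xi$ to $\xi'$. Otherwise it runs radially through the apex [BH, I.5.10]. In both cases the euclidean identity holds:

$$|\gamma_t(u,v)|^2=(1-t)|u|^2+t|v|^2-t(1-t)D(u,v)^2. \tag{3}$$

**4.3. Lemma: Interpolation in the cone.** A mesh $a:\mathbf Z^N\to M$ extends to a map $\bar a:\mathbf R^N\to C$ with the following properties.

(i) The construction commutes with restriction to the hyperplanes $p_i=\text{integer}$. The point $\bar a(p)$ lies in every convex set which contains all $a(z)$ with $\|z-p\|<1$.

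(ii) The map $\bar a$ is $c$-Lipschitz in each variable.

(iii) $|\bar a(p)|^2\ge1-c^2\sum_i\theta_i(1-\theta_i)$, where $\theta_i$ is the distance from $p_i$ to $\mathbf Z$.

**Proof.** Extend successively from $\mathbf R^{i-1}\times\mathbf Z^{N-i+1}$ to $\mathbf R^{i}\times\mathbf Z^{N-i}$, by geodesics in the $i$-th variable. Property (i) is clear. By induction, the end points of each such geodesic are at distance at most $c$. This gives (ii) in the new variable, and 4.2.2 preserves it in the others. By 4.2.3, the step lowers the bound on $|\bar a|^2$ by at most $c^2\theta_i(1-\theta_i)$. ∎

When $\bar a$ avoids the apex, we write $\tilde a=\bar a/|\bar a|:\mathbf R^N\to M$. By (iii), this is always the case if $Nc^2<4$.

**4.4. Sampling.** Let $S\subset M$ contain the base point. Suppose that each $u\in M$ is within distance $\delta$ of a point $\rho(u)\in S$, where $2\delta<c$ and $\rho(*)=*$. For $S=M$ we take $\delta=0$.

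Represent a class of $\pi_n(M)$ by a map $F:\mathbf R^n\to M$ equal to $*$ outside a compact set, and put $F_R(z)=\rho F(z/R)$. By uniform continuity, $F_R$ is a mesh for large $R$. Applying uniform continuity to homotopies and dilations shows that its class depends only on that of $F$. Juxtaposition is preserved, so we have a homomorphism

$$\sigma:\pi_n(M)\to A_n^\varepsilon(S).$$

For $S=M$, the same construction gives $\sigma':\pi_n(M)\to\pi_n^\varepsilon(M)$, and $\sigma$ is its composite with 4.1.1.

**4.5. Theorem: The mesh comparison.** Let $M$ be a pointed CAT(1) space and $0<\varepsilon<\pi/2$.

(a) If $(n+1)\sin^2(\varepsilon/2)<1$ and $\delta\le\varepsilon/(9n(n+1))$, then $\sigma:\pi_n(M)\to A_n^\varepsilon(S)$ is an isomorphism.

(b) If $n\sin^2(\varepsilon/2)<1$, then $\sigma:\pi_n(M)\to A_n^\varepsilon(M)$ is surjective.

(c) The map $\sigma'$ is an isomorphism for all $n$. Hence $\pi_n^\varepsilon(M)\to A_n^\varepsilon(M)$ is an isomorphism whenever $(n+1)\sin^2(\varepsilon/2)<1$.

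**Proof.** Put $\beta=nc^2/4=n\sin^2(\varepsilon/2)$.

*Surjectivity in (a) and (b).* We only use

$$\beta<1,\qquad \delta\le(1-\beta)c/(8n). \tag{1}$$

This holds in (b), where $\delta=0$. It holds in (a) because there $1-\beta>1/(n+1)$, while $c>8\varepsilon/9$ for $\varepsilon<\pi/2$.

Let $a$ be a finitely supported mesh in $S$. As $\beta<1$, the map $\tilde a$ is defined. Take a large odd integer $R\ge3$, and for $0\le t\le1$ put

$$u_t(z)=(1-t)[z/R]+t\,z/R,\qquad \eta=t\,\frac{R-1}{2R},\qquad w=4\eta(1-\eta).$$

Each coordinate of $u_t(z)$ is within $\eta$ of an integer. By 4.3(iii), $|\bar a(u_tz)|^2\ge1-\beta w$. A unit step in $z_i$ changes only the $i$-th coordinate of $u_t(z)$, and by at most

$$1-t+t/R=1-2\eta=\sqrt{1-w}.$$

By 4.3(ii) and 4.2.1, the edges of $\tilde a\,u_t$ therefore have $D$-length at most

$$c\,\sqrt{\frac{1-w}{1-\beta w}}\;\le\;c\,\sqrt{1-(1-\beta)w}\;\le\;c\,\big(1-(1-\beta)\eta\big). \tag{2}$$

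In words, the shortening of edges compensates for the expansion caused by projecting back to $M$.

Let $t_0$ be the value of $t$ for which $\eta=1/(4n)$. It exists because $\eta\ge1/3$ at $t=1$. For $t\ge t_0$, the bound (2) is at most $c-2\delta$, by (1). Hence $a_t=\rho\,\tilde a\,u_t$ is a mesh in $S$. These meshes are equal to $*$ outside a common finite set, and by uniform continuity $a_t$ and $a_{t'}$ are adjacent when $t,t'$ are close. So $a_{t_0}$ has the same class as $a_1$, which represents $\sigma[\tilde a]$.

It remains to connect $a_{t_0}$ to $a$. By 4.3(ii), the point $\bar a(u_{t_0}z)$ is within $cn\eta=c/4$ of $a([z/R])$. Its distance from the apex is thus within $c/4$ of 1, and projection to $M$ moves it by at most $c/4$. Consequently

$$D\big(a_{t_0}(z),\,a([z/R])\big)\le c/2+\delta\le c .$$

So $a_{t_0}$ is adjacent to $z\mapsto a([z/R])$, which has the class of $a$ by 4.1.

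*Injectivity in (a).* Let $F$ be as in 4.4. For large $R$, all $F_R(z)$ with $\|z-p\|<1$ lie in the ball of $C$ with centre $F(p/R)$ and radius $1/2$. This ball is convex and misses the apex. By 4.3(i), it contains $\overline{F_R}(p)$. Geodesics in $C$, projected to $M$, therefore give a based homotopy from $\widetilde{F_R}$ to $F(\cdot/R)$.

Suppose now that $F_R$ and $F'_R$ are joined by a sequence of adjacent meshes. The sequence, prolonged constantly, is a mesh $h$ of dimension $n+1$. Since $(n+1)c^2<4$, the map $\tilde h$ is defined. By 4.3(i), it is a based homotopy from $\widetilde{F_R}$ to $\widetilde{F'_R}$. Hence $F\simeq F'$.

*Proof of (c).* A closed ball of $M$ of radius $\varepsilon<\pi/2$ is convex [BH, II.1.4]. By the description of geodesics in 4.2, the cone over it, with the apex removed, is convex too.

Let $a$ be a net of $t_\varepsilon M$, of any dimension, and let $Q$ be a real unit cube with vertex set $\zeta$. By 4.3(i), $\tilde a$ is defined on $Q$, and $\tilde a(Q)$ lies in every closed $\varepsilon$-ball which contains $a(\zeta)$. Apply this first to the balls centred at points of $a(\zeta)$, and then to those centred at points of $\tilde a(Q)$. We find that $\tilde a(Q)$ has diameter at most $\varepsilon$.

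A sequence of consecutively linked nets is a net of one more dimension, so injectivity follows as in (a), now for every $n$. For surjectivity, take a large integer $R$. The mappings $a([z/R])$ and $\tilde a(z/R)$ send each elementary cube into one common set $\tilde a(Q)$. They are thus linked nets. The first has the class of $a$, and the second represents $\sigma'[\tilde a]$. ∎

**4.6. Theorem: Sharpness.** Let $\mathbf S^n$ be the unit sphere, with its angular metric, and suppose that $(n+1)\sin^2(\varepsilon/2)\ge1$. Then the homomorphism

$$\mathbf Z\cong\pi_n^\varepsilon(\mathbf S^n)\to A_n^\varepsilon(\mathbf S^n)$$

is zero. For the least such $n$, we have $A_n^\varepsilon(\mathbf S^n)=0$.

**Proof.** Let $N=n+1$, so that $2/\sqrt N\le c$, and let $Q=[-2,2]^N$. Represent a generator of $\pi_n(\mathbf S^n)$ by a map $F$ on the bottom face of $Q$, equal to $*$ near the boundary of that face. Extend it by $*$ to $\partial Q$.

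For a suitable choice of the generator, this extension has the same degree as the radial projection, and so is homotopic to it. Thus there is a continuous map $G:Q\setminus\{0\}\to\mathbf S^n$ with these boundary values, and with $G(y)=y/\|y\|_2$ for $0<\|y\|_2\le1$.

Take $R$ large, with $2R\in\mathbf Z+\frac12$. Define $h(z)=G(z/R)$ on the points $z\in(\mathbf Z+\frac12)^N$ of the cube $RQ$. All these points satisfy $\|z\|_2\ge\sqrt N/2$.

Let $z,z'$ be neighbours. If both have euclidean norm at most $R$, then 4.2.1, applied in $\mathbf R^N$, gives

$$D(h(z),h(z'))\le\frac{1}{\sqrt{\|z\|_2\,\|z'\|_2}}\le\frac2{\sqrt N}\le c .$$

Otherwise both have norm at least $R/2$, and the same bound follows for large $R$ from the uniform continuity of $G$ on $\{\|y\|_2\ge1/2\}$.

The horizontal layers of $h$, translated to $\mathbf Z^n$ and prolonged by $*$, therefore form a sequence of adjacent meshes. The first is a fine sample of a translate of $F$, and the last is constant. Hence $\sigma=0$. With 4.5(c), this proves the first assertion. The second follows from 4.5(b). ∎

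**4.7. Finite complexes.** A simplicial complex is a *flag complex* (a tolerance set, in [Gr]) if every finite, pairwise linked subset is linked. Every barycentric subdivision is of this kind. By Gromov's criterion, a finite connected flag complex is CAT(1) for the *all-right* metric, in which each simplex is spherical with edges of length $\pi/2$ [BH, II.5.18].

Let $X$ be a finite connected pointed complex. Let $M$ be the all-right realisation of $X$, or of its barycentric subdivision if $X$ is not flag. Given $m\ge1$, put $\varepsilon=2/\sqrt{m+1}$, and choose a finite set $S\subset M$ which contains $*$ and is $\varepsilon/(9m(m+1))$-dense. Since $\sin(\varepsilon/2)<\varepsilon/2$, theorem 4.5 and 3.1 give

$$\pi_n(X)\cong A_n^\varepsilon(S)\qquad(1\le n\le m).$$

A resolution of order $m^{-1/2}$ thus suffices, independently of the size and dimension of $X$. The octahedral $n$-sphere is a flag complex whose all-right realisation is $\mathbf S^n$. By 4.6, the range of 4.5 cannot be enlarged even among finite flag complexes.

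The counterexamples in 4.6 have dimension growing as $\varepsilon$ tends to 0. They leave open whether each single finite complex has a resolution at which meshes compute all its homotopy groups. We can neither prove nor disprove this. A positive answer would realise every finite homotopy type by a graph, as predicted by the discrete homotopy hypothesis discussed in [CK].
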